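# A short proof of the Hodge–Riemann relations for translation-invariant valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kotrbatý's Hodge–Riemann relations for smooth valuations, in every degree and for both parities. A primitive valuation gives a coclosed form on the sphere. Cartan's formula and an integration by parts then write the Hodge–Riemann form as a sum of squares.

## 1. Statement and context

Let $\mathrm{Val}^\infty_k$ be the space of smooth, translation-invariant, $k$-homogeneous, complex-valued valuations on convex bodies in $\mathbb R^n$. Write $\cdot$ for the Alesker product, $*$ for the Bernig–Fu convolution, and $\mu_k$ for the intrinsic volumes. We identify $\mathrm{Val}_0^\infty$ and $\mathrm{Val}_n^\infty$ with $\mathbb C$ via $\mu_0$ and $\mu_n=\mathrm{vol}$. A valuation has *parity* $s\in\{0,1\}$ if $\phi(-K)=(-1)^s\phi(K)$ for all $K$.

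Let $0\le k\le n/2$ and put $r=n-2k$.

**Theorem 1.** *If $0\ne\phi\in\mathrm{Val}^\infty_{n-k}$ and $\phi*\mu_{n-1}^{*(r+1)}=0$, then $\widetilde Q(\phi):=\bar\phi*\phi*\mu_{n-1}^{*r}$ satisfies*
$$(-1)^k\,\widetilde Q(\phi)>0.$$

**Theorem 2.** *If $0\neq\phi\in\mathrm{Val}^\infty_k$ has parity $s$ and $\phi\cdot\mu_1^{r+1}=0$, then $Q(\phi):=\bar\phi\cdot\phi\cdot\mu_1^{r}$ satisfies*
$$(-1)^{k+s}\,Q(\phi)>0.$$

### Previous proofs

The cases $s=0$ and $k=1$ of Theorem 2 are the two main theorems of Kotrbatý [K], who conjectured Theorems 1 and 2 in general. His proof for $s=0$ uses:

- the hard Lefschetz theorem;
- the Alesker–Bernstein description of the range of the cosine transform;
- Strichartz's highest weight vectors on Grassmannians;
- Zhang's formula for the eigenvalues of the cosine transform.

His proof for $k=1$ uses the Bernig–Hug computation of the Fourier transform and the pairing of spherical valuations.

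Kotrbatý and Wannerer [KW] proved the general case. They start from the Alesker–Bernig–Schuster decomposition into $\mathrm{SO}(n)$-types, construct a highest weight vector in every type, and compute the pairing and the Lefschetz operator on each one. Bernig, Kotrbatý and Wannerer [BKW] then proved the mixed version, by deforming general reference bodies to Euclidean balls. The ball case is the one treated here.

### What is new

The theorems are known, and the contribution is the proof. It uses none of the results just listed. For $k\geq1$ we attach to $\phi$ a coclosed vector-valued $(k-1)$-form $\sigma$ on $S^{n-1}$ and show directly that
$$(-1)^k\,\widetilde Q(\phi)=\frac{r!}{2^r}\sum_{\lambda>r+1}\frac{\|\sigma_\lambda\|^2}{\lambda-(r+1)}. \tag{1}$$
Here $\sigma_\lambda$ is the component of $\sigma$ in the $\lambda$-eigenspace of the ordinary Hodge Laplacian. The only eigenvalue we need to know is the first nonzero one on functions. For $n=2$, formula (1) is the classical Fourier series proof of Wirtinger's inequality.

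Several tools are borrowed. Expressing convolution as a wedge product is due to Bernig and Fu [BF], and we use it much as in [BKW]. Double forms were applied to valuations in [KW], and a Laplacian on forms was used for the hard Lefschetz theorem in [BB]. Step 4 below is an elementary version, for balls, of the injectivity argument in [BKW]. Lemma 4 is a standard type of computation with conformal vector fields.

## 2. Standard facts

Put $m=n-1$ and $S=S^{m}$, and let $B$ be the unit ball. Let $\mathcal K_+^\infty$ be the class of convex bodies with smooth, positively curved boundary. For $A\in\mathcal K^\infty_+$, let $h_A$ be its support function and put
$$[A]=nV(A,\,\cdot\,[n-1]),\qquad\text{so that }[B]=2\mu_{n-1}.$$
Theorem 1 uses the following three facts.

**(V1) Smooth valuations.** The space $\mathrm{Val}_{n-j}^\infty$ consists of the finite linear combinations of the mixed volumes
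$$[A_1]*\dots*[A_j]=\tfrac{n!}{(n-j)!}\,V(A_1,\dots,A_j,\,\cdot\,[n-j]),\qquad A_i\in\mathcal K_+^\infty .$$
The formula is from [BF]. The spanning property is one of the equivalent definitions of smoothness, by work of Alesker, Knoerr and van Handel; see [BKW, §2.2].

**(V2) Mixed volumes** [S1]. For $A_i\in\mathcal K_+^\infty$,
$$V(A_1,\dots,A_n)=\frac1n\int_S h_{A_1}\,D(\nabla^2h_{A_2},\dots,\nabla^2h_{A_n})\,du,$$
where $D$ is the mixed discriminant of the Hessians restricted to $u^\perp$.

**(V3) The Laplacian.** Every smooth form on $S$ is the $L^2$-orthogonal sum of smooth eigenforms of $\Delta=d\delta+\delta d$, with eigenvalues $\lambda\ge0$. The projections to the eigenspaces commute with $\delta$. On functions, the first nonzero eigenvalue is $m$.

The structural facts needed to pass from convolution to product are stated in §5.

## 3. Double forms and two lemmas

Let $\mathcal D^{i,j}$ be the space of smooth $i$-forms on $S$ with values in the fixed vector space $\Lambda^j\mathbb C^n$. Multiply by the rule
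$$(\alpha\otimes v)(\beta\otimes w)=(\alpha\wedge\beta)\otimes(v\wedge w).$$
The algebra $\bigoplus_j\mathcal D^{j,j}$ is commutative. The operators $d,\delta,\Delta$ act componentwise. The $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in its first argument.

Let $e_1,\dots,e_n$ be the standard basis and $u_1,\dots,u_n$ the coordinate functions on $S$. For $A\in\mathcal K^\infty_+$, regard $\nabla h_A|_S$ as an element of $\mathcal D^{0,1}$ and set
$$\tau_A=d(\nabla h_A)\in\mathcal D^{1,1},\qquad g=\tau_B=\sum_a du_a\otimes e_a .$$

Let $\iota_a$ be contraction of forms with the spherical gradient $\xi_a$ of $u_a$. Let $\varepsilon_a=e_a\wedge{}$ act on the values, with adjoint $\varepsilon_a^*$. Both $\varepsilon_a$ and $\varepsilon_a^*$ commute with all operators that act componentwise. Define
$$\operatorname{tr}=\sum_a\varepsilon_a^*\iota_a,\qquad b=\sum_a\varepsilon_a\iota_a .$$
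These operators do not depend on the orthonormal basis of $\mathbb R^n$. The operator $\operatorname{tr}$ is the pointwise adjoint of multiplication by $g$.

### Pointwise algebra

Fix $u\in S$. For an orthonormal basis $v_1,\dots,v_m$ of $u^\perp$ with dual basis $\theta^i$, put
$$x_i=\theta^i\otimes v_i,\qquad x_I=\prod_{i\in I}x_i .$$
Then $x_i^2=0$ and $g=\sum_i x_i$. Let $\mathcal S_j$ be the complex span of the $x_I$ with $|I|=j$, taken over all such bases, and let $\mathcal S_{-1}=0$.

The space $\mathcal S_1$ consists of the symmetric endomorphisms of $u^\perp\otimes\mathbb C$. The element $\tau_A(u)$ is the Hessian of $h_A$, and ellipsoids $A$ give every positive definite endomorphism of $u^\perp$. By diagonalization and polarization, $\mathcal S_j$ is therefore exactly the span of the products $\tau_{A_1}\cdots\tau_{A_j}$ at $u$.

Let $\star$ be the tensor product of the Hodge stars of $\Lambda(u^\perp)^*$ and $\Lambda u^\perp$. Directly from the definitions,
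$$\star x_I=x_{I^c},\qquad \operatorname{tr}x_I=\sum_{i\in I}x_{I\setminus \{i\}},\qquad b\,x_I=0 .$$
Hence $\star\mathcal S_j=\mathcal S_{m-j}$, and for $\alpha\in\mathcal S_j$ we have
$$\operatorname{tr}(\star\alpha)=\star(g\alpha),\qquad b\alpha=0. \tag{2}$$
For $\alpha\in\mathcal S_j$ and $\beta\in\mathcal S_{m-j}$, the number $\star(\bar\alpha\beta)$ is the pointwise Hermitian product of $\star\beta$ with $\alpha$.

Since $\star(\tau_A^m)=m!\det(\nabla^2h_A|_{u^\perp})$, facts (V1) and (V2) give
$$[A_1]*\dots*[A_n]=n!\,V(A_1,\dots,A_n)=\int_S h_{A_1}\star(\tau_{A_2}\cdots\tau_{A_n}). \tag{3}$$
By symmetry, any one of the bodies may be placed first.

The sign $(-1)^k$ comes from the next lemma. For elements of $\mathcal S_j$, write $\equiv$ for congruence modulo $g\mathcal S_{j-1}$.

**Lemma 3.** *Let $\tau\in\mathcal S_k$.*

*(a) If $k\geq 1$ and $2k\le m+1$, then*
$$\frac{\star(g^{m-2k+1}\tau)}{(m-2k+1)!}\equiv(-1)^{k-1}\operatorname{tr}\tau .$$

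*(b) If $2k\le m$, then*
$$\frac{\star(g^{m-2k}\tau)}{(m-2k)!}\equiv(-1)^k\tau ,$$
*and $g^{m-2k}\tau=0$ only if $\tau=0$.*

*Proof.* The congruences are linear in $\tau$, so take $\tau=x_I$ and put $y=\sum_{i\in I}x_i$. With $j=k-1$ in (a) and $j=k$ in (b),
$$\frac{\star(g^{m-k-j}x_I)}{(m-k-j)!}=\sum_{\substack{J\subset I^c\\|J|=j}}x_J=\frac{(g-y)^j}{j!}\equiv\frac{(-y)^j}{j!}=(-1)^j\sum_{\substack{J\subset I\\|J|=j}}x_J .$$
The last sum is $\operatorname{tr}x_I$ or $x_I$, respectively.

If $g^{m-2k}\tau=0$, the congruence in (b) gives $\tau=g\tau'$ with $\tau'\in\mathcal S_{k-1}$. Then $g^{m-2(k-1)}\tau'=0$, so $\tau'=0$ by induction on $k$. ∎

### The vector fields $\xi_a$

Let $L_a=d\iota_a+\iota_ad$ be the Lie derivative along $\xi_a$, and let $L_a^*$ be its formal adjoint.

**Lemma 4.** *On $p$-forms, with $\kappa=m-2p$,*
$$L_a+L_a^*=\kappa\,u_a. \tag{4}$$
*If $\beta$ is a $p$-form with $\delta\beta=0$, then*
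$$\Delta\iota_a\beta=\iota_a(\Delta-\kappa)\beta. \tag{5}$$

*Proof.* For the Levi-Civita connection of $S$ we have $\nabla\xi_a=-u_a\,\mathrm{Id}$. Hence $L_a=\nabla_{\xi_a}-p\,u_a$ and $\nabla_{\xi_a}^*=-\nabla_{\xi_a}+m\,u_a$. This proves (4).

Taking adjoints of the corresponding identities for $d$ shows that $\delta$ commutes with $L_a^*$ and anticommutes with $\iota_a$. So if $\delta\beta=0$, then $\delta\iota_a\beta=0$, and (4) gives
$$\delta L_a\beta=\kappa\,\delta(u_a\beta)=-\kappa\,\iota_a\beta .$$
Therefore
$$\Delta\iota_a\beta=\delta d\iota_a\beta=\delta L_a\beta-\delta\iota_ad\beta=-\kappa\,\iota_a\beta+\iota_a\Delta\beta.\qquad∎$$

## 4. Proof of Theorem 1

If $k=0$, then $\phi=z\,\mathrm{vol}$ and $\widetilde Q(\phi)=2^{-n}n!\,|z|^2\,\mathrm{vol}(B)>0$. So let $k\ge1$, and put
$$p=k-1,\qquad \kappa=m-2p=r+1 .$$
By (V1), $\phi$ is a finite sum $\sum z\,[A_1]*\dots*[A_k]$, where we suppress the summation index. Using the same coefficients and bodies, define
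$$\tau=\sum z\,\tau_{A_1}\cdots\tau_{A_k},\qquad
\eta=\sum z\,h_{A_1}\tau_{A_2}\cdots\tau_{A_k},\qquad
\sigma=\frac{\star(g^r\tau)}{r!}.$$
At every point, $\tau$ lies in $\mathcal S_k$, while $\eta$ and $\sigma$ lie in $\mathcal S_p$. By (3),
$$2^r\,\widetilde Q(\phi)=\int_S\star(\bar\eta\,g^r\tau)=r!\,\langle\sigma,\eta\rangle. \tag{6}$$

### Step 1. We have $\operatorname{tr}\sigma=0$, $b\sigma=0$ and $\delta\sigma=0$.

We first show that $g^{r+1}\tau=0$. For $k=1$ this is an $n$-form on $S^{n-1}$, so it vanishes. For $k\ge2$, convolve the hypothesis $\phi*[B]^{*(r+1)}=0$ with $[C_1]*\dots*[C_{k-1}]$. By (3),
$$\int_Sh_{C_1}\star(\tau_{C_2}\cdots\tau_{C_{k-1}}\,g^{r+1}\tau)=0\qquad\text{for all }C_i\in\mathcal K^\infty_+ .$$
The functions $h_{C_1}$ span $C^\infty(S)$, since a smooth real function plus a large constant is such a support function. So at each point, $\star(g^{r+1}\tau)\in\mathcal S_{k-2}$ is orthogonal to all products $\tau_{C_2}\cdots\tau_{C_{k-1}}$. These span $\mathcal S_{k-2}$, so $g^{r+1}\tau=0$.

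Now (2) gives $\operatorname{tr}\sigma=0$ and $b\sigma=0$.

Let $\nu\in\mathcal D^{0,1}$ be the position vector, $\nu(u)=u$. Since $d\nu=g$ and $g^r\tau$ is closed,
$$d(\nu\,g^r\tau)=g^{r+1}\tau=0 .$$
For $w\in\Lambda u^\perp$, the Hodge star of $u\wedge w$ in $\mathbb R^n$ is the Hodge star of $w$ in $u^\perp$. Thus $r!\,\sigma$ is obtained from the closed form $\nu g^r\tau$ by applying the Hodge star of $S$ and a constant linear map on the values. Hence $\delta\sigma=0$.

### Step 2. Each $\sigma_\lambda$ has the same three properties, and $\sigma_\lambda=0$ for $\lambda<\kappa$.

By (V3), $\delta\sigma_\lambda=0$. By (5), each $\iota_a\sigma_\lambda$ lies in the $(\lambda-\kappa)$-eigenspace of $\Delta$. Hence so do $\operatorname{tr}\sigma_\lambda$ and $b\sigma_\lambda$. The sums
$$\sum_\lambda\operatorname{tr}\sigma_\lambda=\operatorname{tr}\sigma=0,\qquad\sum_\lambda b\sigma_\lambda=b\sigma=0$$
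converge in $L^2$ and are orthogonal, so all their terms vanish.

Suppose $\sigma_\lambda\neq0$. If $p\ge1$, then some $\iota_a\sigma_\lambda$ is nonzero, because the $\xi_a$ span every tangent space. Its eigenvalue $\lambda-\kappa$ must be nonnegative.

If $p=0$, then (3) with $B$ placed first gives
$$r!\int_S\sigma=\phi*[B]^{*(r+1)}=0.$$
So $\lambda\ne0$, and (V3) gives $\lambda\ge m=\kappa$.

### Step 3. Integration by parts.

Put
$$\omega=\sum z\,(\nabla h_{A_1})\,\tau_{A_2}\cdots\tau_{A_k}\in\mathcal D^{p,k},\qquad\omega_a=\varepsilon_a^*\omega .$$
Then $d\omega=\tau$. Each $\tau_A$ takes its values in $u^\perp$, and $\sum_a u_a\,\partial_ah_A=h_A$ by homogeneity. Contracting the values with $u$ therefore gives $\sum_au_a\omega_a=\eta$ and $\sum_au_a\,d\omega_a=0$. Together with Cartan's formula, this yields
$$d\eta=\sum_adu_a\wedge\omega_a,\qquad \sum_aL_a\omega_a=\operatorname{tr}\tau+d\operatorname{tr}\omega. \tag{7}$$
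Let $\beta=\sigma_\lambda$. Since $\delta d\beta=\lambda\beta$,
$$\begin{aligned}
\lambda\langle\beta,\eta\rangle=\langle d\beta,d\eta\rangle
&=\sum_a\langle\iota_ad\beta,\omega_a\rangle&&\text{by (7)}\\
&=\sum_a\langle L_a\beta,\omega_a\rangle-\langle d(b\beta),\omega\rangle&&\text{by Cartan's formula}\\
&=\kappa\langle\beta,\eta\rangle-\sum_a\langle\beta,L_a\omega_a\rangle&&\text{by (4) and }b\beta=0\\
&=\kappa\langle\beta,\eta\rangle-\langle\beta,\operatorname{tr}\tau\rangle&&\text{by (7) and }\delta\beta=0.
\end{aligned}$$
By Lemma 3(a), $\operatorname{tr}\tau\equiv(-1)^{k-1}\sigma$. Since $\operatorname{tr}\beta=0$, the form $\beta$ is pointwise orthogonal to all multiples of $g$. Hence
$$(\lambda-\kappa)\,\langle\sigma_\lambda,\eta\rangle=(-1)^k\langle\sigma_\lambda,\sigma\rangle=(-1)^k\|\sigma_\lambda\|^2 .$$
In particular $\sigma_\kappa=0$, so by Step 2 only eigenvalues $\lambda>\kappa$ occur. Divide by $\lambda-\kappa$, sum over $\lambda$, and use (6). This proves formula (1). Thus $(-1)^k\widetilde Q(\phi)\ge0$, with equality only if $\sigma=0$.

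### Step 4. Strictness.

Suppose $\widetilde Q(\phi)=0$, so that $\sigma=0$. We claim that $\tau=0$. This is clear if $r=0$.

If $r\ge1$, put $\rho=\star(g^{r-1}\tau)/(r-1)!$. Then $\operatorname{tr}\rho=r\sigma=0$ by (2), and $\rho\equiv(-1)^k\tau$ by Lemma 3(b). Now (3) with $B$ placed first gives
$$0=2^r\widetilde Q(\phi)=\int_S\star(\bar\tau\,g^{r-1}\tau)=(r-1)!\,\langle\rho,\tau\rangle=(-1)^k(r-1)!\,\|\rho\|^2 .$$
So $\rho=0$, and $\tau=0$ by Lemma 3(b).

Finally, for every $K\in\mathcal K_+^\infty$, (V1) and (3) give
$$(n-k)!\,\phi(K)=\int_Sh_K\star(\tau_K^{\,n-k-1}\tau)=0 .$$
By continuity $\phi=0$, contrary to the hypothesis. ∎

## 5. Proof of Theorem 2

### 5.1. Even valuations

We use the Alesker–Fourier transform ([A3]; see [FW] for a simpler construction). It is a linear homeomorphism $\mathbb F$ of $\mathrm{Val}^\infty$ that preserves parity, maps degree $k$ to degree $n-k$, and satisfies
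$$\mathbb F(\phi\cdot\psi)=\mathbb F\phi*\mathbb F\psi,\qquad\mathbb F\mu_j=\mu_{n-j}.$$
On even valuations it commutes with complex conjugation.

If $\phi$ satisfies the hypotheses of Theorem 2, then $\mathbb F\phi$ satisfies those of Theorem 1. If $\phi$ is even, then also $Q(\phi)=\widetilde Q(\mathbb F\phi)$. This proves the case $s=0$, which is the first main theorem of [K].

### 5.2. Odd valuations of degree one

We reduce to Theorem 1 in the plane, using these standard facts.

- The product is continuous, $\mathrm{GL}(n)$-equivariant, and compatible with restriction to subspaces. In the plane, $[A]\cdot[A']=2V(A,-A')\,\mathrm{vol}$ [A2, A3].
- An $\mathrm{SO}(n)$-invariant element of $\mathrm{Val}_2^\infty$ is a multiple of $\mu_2$ (Hadwiger; see [S1]).
- An odd, continuous, translation-invariant valuation on $\mathbb R^d$ that vanishes on lower-dimensional bodies is $(d-1)$-homogeneous (Schneider [S2]).

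Let $0\neq\psi\in\mathrm{Val}_1^\infty$ be odd, and let $\psi_E$ be its restriction to a $2$-plane $E$. In $E$ we have $\psi_E*[B\cap E]=\psi(B\cap E)=0$, so Theorem 1 applies to $\psi_E$. Since $2V(A,-A')=[A]*[-A']$ and $\psi_E$ is odd,
$$(\bar\psi\cdot\psi)(B\cap E)=-\pi\;\overline{\psi_E}*\psi_E\ \ge0,$$
with equality only if $\psi_E=0$. Some $\psi_E$ is nonzero: by Schneider's theorem, a minimal subspace on which $\psi$ does not vanish has dimension $2$.

There is a constant $c>0$ such that
$$\zeta\cdot\mu_1^{n-2}=c\int_{\mathrm{Gr}_2}\zeta(B\cap E)\,dE\qquad\text{for all }\zeta\in\mathrm{Val}_2^\infty .$$
Indeed, averaging $\zeta$ over $\mathrm{SO}(n)$ changes neither side, so it suffices to consider $\zeta=\mu_2$. Then the integral is positive, and so is the left side, by applying $\mathbb F$ and (V1).

Taking $\zeta=\bar\psi\cdot\psi$, the integrand is continuous, nonnegative and not identically zero. Hence $Q(\psi)>0$. Together with §5.1 this proves the case $k=1$, which is the second main theorem of [K].

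### 5.3. Odd valuations of higher degree

This case goes beyond the theorems of [K], and it needs two more facts. First, the odd part of $\mathrm{Val}_k^\infty$ is an irreducible $\mathrm{GL}(n)$-module with finite $\mathrm{SO}(n)$-multiplicities [A1], so Schur's lemma applies to it. Second, by [A3],
$$\mathbb F(\gamma\phi)=|\det\gamma|^{-1}\,\gamma^{-T}\,\mathbb F\phi\qquad\text{for }\gamma\in\mathrm{GL}(n).$$
The idea of comparing $\mathbb F$ with complex conjugation through irreducibility is Alesker's (see [K, §6]). Here the sign is determined by §5.2.

Define $J$ by $\mathbb F(J\phi)=\overline{\mathbb F\bar\phi}$. This is a continuous, complex-linear automorphism of the product algebra. It commutes with $\mathrm{GL}(n)$ and fixes even valuations. By Schur's lemma, it acts on the odd part of $\mathrm{Val}_k^\infty$ by a scalar $c_k$.

Fix an odd $\psi\ne0$ of degree one. Since $Q(\psi)>0$, we have $\psi\cdot\mu_1^{k-1}\ne0$. Applying $J$ to this product shows that $c_k=c_1$. Hence every odd $\phi\in\mathrm{Val}_k^\infty$ satisfies $\overline{\mathbb F\phi}=c_1\mathbb F\bar\phi$, and so
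$$\widetilde Q(\mathbb F\phi)=c_1\,Q(\phi).$$
For $\phi=\psi$, the left side is negative by Theorem 1, while $Q(\psi)>0$. Thus $c_1<0$. Theorem 1 now gives $(-1)^{k+1}Q(\phi)>0$ for every odd $\phi$ satisfying the hypotheses of Theorem 2. ∎
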